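\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\indep}{\perp\!\!\!\perp}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{algorithm}[theorem]{Algorithm}

\title{Convex Rank Tests and the Entropy Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to an absolute constant factor, the expected number of
comparisons needed to evaluate any convex rank test on any distribution of
independent observations. It is the dimension of the test plus the entropy of
its signature. This covers linear optimization over all matroids and
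generalized permutohedra, and also the semigraphoids that come from no
polytope. Dependence among the observations adds at most a constant multiple
of their multiinformation. Under the null hypothesis, a polynomial-time
algorithm attains the entropy up to an additive linear term. The main step
extends Fredman's sorting theorem from linear orders to interval orders and
from sorting to all convex rank tests. That extension is false for pre-convex
rank tests.
\end{abstract}

\section{Introduction}

Morton, Pachter, Shiu, Sturmfels and Wienand \cite{MPSSW} defined a
{\em convex rank test} to be a partition of the symmetric group $S_n$ given by
a coarsening of the braid fan, and they proved that these tests are in
bijection with semigraphoids. The class of a data vector is its
{\em signature}. Their measure of significance is built from the probability
of the signature, and so from the amount of information that the test extracts
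from the data. We ask whether this information also measures the work of
extracting it. How many comparisons between observations does it take to find
the signature?

Special cases of this question have long been studied. For the finest test it
is the sorting problem. Fredman \cite{Fredman} showed that $\log N+2n$
comparisons identify one of $N$ given permutations, and Ailon {\it et al.}
\cite{Ailon} sort independent observations in expected time proportional to
$n$ plus the entropy of their ranking. For tests invariant under $S_n$ it is
the multiple selection problem \cite{DM,KMMS}. For Minkowski sums of simplices
it is the set maxima problem \cite{GYY}. With $n$ sets, that problem has a
randomized solution with $O(n)$ comparisons \cite{GKKS}, and Miltersen
\cite{Miltersen} recently found a deterministic one with $O(n\log\log n)$. For
graphic matroids it is the minimum spanning tree problem. There a linear number
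of comparisons suffices, with randomization by \cite{KKT} and without it by
recent work of Khanna, Putterman and Song (see \cite{Zadeh}).

Our main result (Theorem \ref{thm:main}) treats all convex rank tests at once.
For every test $\tau$, and for independent observations with arbitrary given
continuous distributions, the least expected number of comparisons is
\begin{equation}\label{eq:answer}
 \Theta\bigl(\,\dim\tau\,+\,\text{entropy of the signature}\,\bigr).
\end{equation}
The implied constants are absolute. The result concerns expected cost, and it
comes with an exponential tail bound. We obtain the corresponding worst-case
formula only for a subclass of tests (Corollary \ref{cor:interval}).

Section 2 recalls the correspondence with semigraphoids and states the main
theorem. In Section 3 we prove the structural fact on which it depends. If each
observation is confined to an interval and the signature is still
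undetermined, then two particular observations can change the signature
wherever the others lie.

Section 4 turns this fact into an extension of Fredman's theorem
(Theorem \ref{thm:cert}), which is valid for every input. It also shows that
the fan condition cannot be dropped. In Section 5 we deduce (\ref{eq:answer})
from an integral inequality for posets. Section 6 treats identically
distributed observations, where the constant in front of the entropy is one and
the algorithm is efficient.

\section{Semigraphoids and comparison trees}

Logarithms are to base two. Data vectors $x\in\R^n$ have distinct coordinates,
and the {\em ranking} of $x$ is the permutation that they determine. We write
$\tau(x)$ for its signature. A rank test is {\em pre-convex} if each class
consists of the linear extensions of a poset $P$ on $[n]$. We identify this
class with the cone
\[
 C_P\;=\;\{\,x\in\R^n : x_i<x_j \text{ whenever } i<_P j\,\}.
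\]
The test is {\em convex} if the closures of these cones are the maximal cones
of a fan.

Suppose that $i$ and $j$ are adjacent in a ranking and that $K$ is the set of
indices above them. By \cite[Section 3]{MPSSW}, whether exchanging $i$ and $j$
preserves the signature of a convex rank test depends only on $i,j$ and $K$. If
it does, we write $i\indep j\,|\,K$. These are the elementary statements of a
semigraphoid. Thus they extend to statements $I\indep J\,|\,K$ about disjoint
sets, which are symmetric in $I$ and $J$, hold when $J$ is empty, and satisfy
\begin{equation}\label{eq:chain}
 I\indep J\cup L\,|\,K
 \quad\Longleftrightarrow\quad
 I\indep J\,|\,K \ \text{ and }\ I\indep L\,|\,J\cup K .
\end{equation}
In particular, if $x_i$ moves down past the coordinates in $J$, starting with
the set $K$ above it, then the signature stays constant if and only if
$i\indep J\,|\,K$.

All cones in the fan of $\tau$ have the same lineality space. We call its
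codimension $d$ the {\em dimension} of $\tau$. For a submodular rank test, $d$
is the dimension of the associated polytope. The lineality space is spanned by
the indicator vectors of the connected components of any one of the posets $P$.
The test ignores the singleton components, so it is a convex rank test on at
most $2d$ of the coordinates.

A {\em comparison tree} for $\tau$ is a deterministic procedure that asks
questions ``is $x_i<x_j$?'' until the answers determine $\tau(x)$. It must be
correct on all inputs. Its cost $c(\pi)$ is the number of questions asked on
the ranking $\pi$, and other computation is not counted.

For a probability distribution $p$ on $S_n$, let
$H_p(\tau)=-\sum_C p(C)\log p(C)$, where $C$ runs over the classes of $\tau$.
We write $D(p\|q)$ for relative entropy. An {\em independent model} is the
distribution of the ranking of independent random variables whose laws
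$\nu_1,\ldots,\nu_n$ have no atoms.

\begin{theorem}\label{thm:main}
Let $\tau$ be a convex rank test of dimension $d$ with $N$ classes, and let $q$
be an independent model. There is a comparison tree for $\tau$ such that
\begin{equation}\label{eq:main}
 \E_p[c]\;\le\;132\,\bigl(7d+H_p(\tau)+D(p\|q)\bigr)
\end{equation}
for every distribution $p$ on $S_n$, and such that, for every $t\ge0$,
\begin{equation}\label{eq:tail}
 q\bigl\{\,\pi: c(\pi)>132\,(7d+\log N+t)\,\bigr\}\;\le\;2^{-t}.
\end{equation}
Conversely, every comparison tree for $\tau$ has
$\E_p[c]\ge\max\{d,H_p(\tau)\}$. Hence the optimal expected cost under $q$ is
$\Theta(d+H_q(\tau))$.
\end{theorem}

The lower bound is elementary. The answers form a prefix code that determines
the signature, so $\E_p[c]\ge H_p(\tau)$. If a leaf is reached after fewer than
$d$ comparisons, then the graph of these comparisons has more than $n-d$
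components. The coordinates of each component can be shifted together without
changing the answers. The closure of a class would then contain a subspace of
dimension greater than $n-d$, which is impossible. By averaging, the lower
bound also holds for randomized algorithms that make no errors.

The upper bound is proved in Section 5. Here are some of its consequences.

\begin{example}[Matroids and sums of simplices]
The minimum-weight basis of a matroid on $[n]$ is the signature of a submodular
rank test with at most $2^n$ classes. So for any matroid and any independent
model, $O(n)$ comparisons find this basis, both on average and with probability
at least $1-2^{-n}$. A Minkowski sum of $m$ coordinate simplices has at most
$\binom{m+n-1}{n-1}$ vertices, which gives the bound $O(n\log(2+m/n))$ for its
test. Theorem \ref{thm:main} refines this to the correct order for each
individual family of sets. In particular it determines the expected cost of the
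graphical tests of \cite{MPSSW} for every graph.
\end{example}

\begin{example}[Dependent observations]
Let $p$ be the law of the ranking of a random vector $X$ with a density, and
let $q$ come from the product of the marginals of $X$. Then $D(p\|q)$ is at
most the {\em multiinformation} of $X$, that is, the relative entropy of its
law with respect to that product. For a Gaussian vector with correlation matrix
$R$, the multiinformation is $-\frac12\log\det R$. It is $O(n)$ if the least
eigenvalue of $R$ is bounded away from zero, as for a stationary first-order
autoregressive series with a fixed coefficient. On such data every convex rank
test has expected cost $O(n+H_p(\tau))$.
\end{example}

\section{Witness pairs}

A {\em box} is a product of $n$ nonempty bounded open intervals.

\begin{definition}
Two indices $f,g$ form a {\em witness pair} for a box $J$ if, for every data
vector $x\in J$, there is a data vector $x'\in J$ that agrees with $x$ outside
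$\{f,g\}$ and has $\tau(x')\neq\tau(x)$.
\end{definition}

The point of the definition is that the pair does not depend on $x$. Witness
sets come from the theory of computing with uncertain data \cite{BHKR}, where
sets of size two were found for spanning trees \cite{EHKMR} and for matroids
\cite{EHK}. The semigraphoid axioms alone are enough to produce them.

\begin{lemma}\label{lem:witness}
Let $J=\prod_i(l_i,r_i)$ be a box with $2n$ distinct endpoints. If a convex
rank test is not constant on $J$, then it has a witness pair for $J$.
\end{lemma}

For instance, if the signature is the index of the largest observation, then
the two intervals with the largest right endpoints form a witness pair.

\begin{proof}
For a real number $t$ that is not an endpoint, put $T(t)=\{i:l_i>t\}$ and
$S(t)=\{i:l_i<t<r_i\}$. Call $t$ {\em critical} if some statement
\[
 i\indep j\,|\,T(t)\cup K
 \qquad\text{with } i,j\in S(t) \text{ and } K\subseteq S(t)\setminus\{i,j\}
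\]
fails. Critical numbers exist, because a generic segment in $J$ between points
of different signatures crosses a wall $x_i=x_j=t$ of the fan. Let $\theta$ be
their supremum. It is an endpoint. Let $T$ and $S$ be the sets $T(t)$ and
$S(t)$ for $t$ just below $\theta$.

If $\theta=l_g$ for some $g$, then just above $\theta$ the two sets are
$T\setminus g$ and $S\cup g$. The same failing statement would make those
larger numbers critical. Hence $\theta=r_g$ for some $g\in S$, and just above
$\theta$ the sets are $T$ and $S\setminus g$. By the choice of $\theta$,
\begin{equation}\label{eq:trivial}
 i\indep j\,|\,T\cup K
 \qquad\text{whenever } K\cup\{i,j\}\subseteq S\setminus g .
\end{equation}

Call $i\in S$ {\em free} if $i\indep S\setminus i\,|\,T$. By (\ref{eq:chain}),
neither of the two indices in the failing statement is free. So $S\setminus g$
has elements that are not free. Among them let $f$ have the smallest left
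endpoint. We claim that $f,g$ is a witness pair.

Take $x\in J$, and suppose that no change of $x_f$ and $x_g$ within $J$ alters
the signature. For small $\varepsilon>0$, set $x_g=\theta-\varepsilon$ and move
$x_f$ down from $\theta+\varepsilon$ to $l_f+\varepsilon$. Let $A$ and $B$ be
the sets of indices above $f$ at the start and at the end. Since the signature
is constant, $f\indep B\setminus A\,|\,A$. We also have
$T\subseteq A\subseteq T\cup(S\setminus\{f,g\})$, so (\ref{eq:trivial}) gives
$f\indep A\setminus T\,|\,T$. Now (\ref{eq:chain}) yields
$f\indep B\setminus T\,|\,T$, and therefore
\[
 f\indep B\cap S\,|\,T .
\]
The set $B$ contains $g$ and every $i\in S$ with $l_i>l_f$. So each
$i\in S\setminus(B\cup f)$ is free, and it satisfies $f\indep i\,|\,T\cup K$
for all $K\subseteq S\setminus\{f,i\}$. Adjoining these indices one at a time
by (\ref{eq:chain}), we obtain $f\indep S\setminus f\,|\,T$. This contradicts
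the choice of $f$.
\end{proof}

\section{Certificates}

A box {\em admits} a ranking if it contains a data vector with that ranking.
The rankings admitted by a box are the linear extensions of its
{\em interval order}, in which $i<j$ if the $i$th interval lies entirely below
the $j$th. A {\em certificate} for $\tau$ is a box on which $\tau$ is constant.

\begin{theorem}\label{thm:cert}
Let $\tau$ be a convex rank test on $[n]$, and let $w$ be a measure of total
mass at most one on its certificates. Write $w(\pi)$ for the measure of the set
of certificates that admit $\pi$. Then $\tau$ has a comparison tree with
\[
 c(\pi)\;\le\;266\,n+22\log\frac1{w(\pi)}\qquad\text{for all }\pi\in S_n .
\]
\end{theorem}

For the finest test the certificates are linear orders, and this is Fredman's
theorem up to the constants. If every class is defined by an interval order,
then we may put all the weight on one certificate for each class, either
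uniformly or according to $p$. After deleting the coordinates that $\tau$
ignores, we get the following.

\begin{corollary}\label{cor:interval}
Let $\tau$ be a convex rank test of dimension $d$ whose $N$ posets are interval
orders. Its optimal worst-case cost is $\Theta(d+\log N)$, and its optimal
expected cost under any distribution $p$ is $\Theta(d+H_p(\tau))$.
\end{corollary}

The proof of Theorem \ref{thm:cert} follows Fredman in building a sorted list
by weighted voting. Halving the weight of a hypothesis to pay for progress that
does not refute it is a device also used in \cite{Miltersen}. Two further
difficulties arise here. We must decide which observation to examine, and
Lemma \ref{lem:witness} does this. Also, a certificate does not predict the
order of the list. We therefore guess where each member of the list lies
relative to the certificate, and the next lemma bounds the price of these
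guesses.

\begin{lemma}\label{lem:split}
Start with an integer $L\ge1$, and repeatedly split one of the current numbers
as a sum $a+b$ of nonnegative integers, at the price $\log(1+\min\{a,b\})$. The
total price is at most $2L$.
\end{lemma}

\begin{proof}
We prove the bound $2L-1-\log(L+1)$ by induction on $L$. This quantity is
nonnegative, and splits with a zero summand can be ignored. If the first split
is $L=a+b$ with $1\le a\le b$, then the total price is at most
$2L-2-\log(b+1)$. This suffices because $2(b+1)\ge L+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cert}]
Only the relative order of the endpoints of a box matters. So we may assume
that all certificates have endpoints in $\{0,1,\ldots,2n\}$. We call the
intervals $(r-1,r)$, for $1\le r\le 2n$, {\em cells}.

\smallskip\noindent{\em The state.}
The algorithm keeps a list of {\em pivots} $p_1,\ldots,p_k\in[n]$, whose values
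are known to be increasing. The list is initially empty. Gap $j$ is the space
between $p_j$ and $p_{j+1}$, where $p_0$ and $p_{k+1}$ stand for $-\infty$ and
$+\infty$. For each non-pivot $e$ the algorithm keeps the range
$a_e,\ldots,b_e$ of gaps in which $e$ can still lie.

The rankings consistent with the state are those admitted by the following box
$J$. The pivot $p_j$ has the interval $(j-\frac14,j+\frac14)$. The non-pivot
$e$ has the interval $(a_e+\varepsilon_e,\,b_e+1-\varepsilon_e)$, where the
$\varepsilon_e$ are distinct numbers in $(\frac14,\frac13)$. The algorithm
stops when $\tau$ is constant on $J$.

\smallskip\noindent{\em Scenarios.}
A {\em scenario} is a certificate $I=\prod_i I_i$ together with a cell for each
pivot. It is {\em alive} if some $x\in I$ has a ranking consistent with the
state and has each pivot in its assigned cell. Scenarios that are not alive are
discarded.

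Fix a scenario and a non-pivot $e$. The pivots whose cells lie below $I_e$ form
an initial segment $p_1,\ldots,p_{\alpha_e}$ of the list. Those whose cells lie
above $I_e$ form a final segment $p_{\beta_e+1},\ldots,p_k$. As the scenario is
alive, $\alpha_e\le b_e$ and $a_e\le\beta_e$. We say that the lower end of $e$
is {\em settled} if $\alpha_e<a_e$, and that the upper end is settled if
$b_e<\beta_e$. The first condition says that some pivot known to be below $e$
has a cell that is not below $I_e$, and the second is symmetric. Hence a
settled end stays settled for as long as $e$ is not a pivot.

The scenarios carry weights. At the start, $I$ has weight $w(\{I\})$. The
weight of a scenario is halved whenever an end becomes settled in it. When a
new pivot is inserted, let $s\le t$ be the numbers of the cells of its two
neighbors in the list, with $s=1$ or $t=2n$ if a neighbor is missing. The
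scenario is replaced by one scenario for each cell $r\in\{s,\ldots,t\}$ of the
new pivot, and this scenario receives the fraction
\begin{equation}\label{eq:share}
 \frac{1}{4\,(1+\min\{r-s,\,t-r\})^2}
\end{equation}
of the old weight. These fractions sum to less than one. So the total weight
$W$ never increases. If $W$ is ever zero, we finish by sorting.

\smallskip\noindent{\em Some end is unsettled.}
Suppose that $\tau$ is not constant on $J$, and let $f,g$ be a witness pair for
$J$. Let $F$ be the set of non-pivots in $\{f,g\}$. We claim that in every
scenario that is alive, some element of $F$ has an unsettled end.

Suppose not, and take $x\in I$ as in the definition of being alive. Choose
$z\in J$ with the same ranking as $x$, with $p_j$ at the point $j$ and with the
non-pivots of gap $j$ inside $(j+\frac13,j+\frac23)$. There is $z'\in J$ that
agrees with $z$ outside $\{f,g\}$ and has $\tau(z')\neq\tau(z)$. A pivot that
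moves within its interval of $J$ passes no coordinate outside $F$. So $z'$ and
$x$ induce the same order on $[n]\setminus F$, and we can change the
coordinates of $x$ in $F$ to obtain a vector $x'$ with the ranking of $z'$.

For $e\in F$, the new value $x'_e$ lies between the values of $p_{a_e}$ and
$p_{b_e+1}$. Since $\alpha_e<a_e\le b_e<\beta_e$, both are actual pivots and
their cells lie in $I_e$. Thus $x'\in I$. But $\tau(x')\ne\tau(x)$ and $I$ is a
certificate. This proves the claim.

\smallskip\noindent{\em One round.}
By the claim, one of at most four ends is unsettled in scenarios of total
weight at least $W/4$. By symmetry, assume that it is the lower end of $e$. In
these scenarios $a_e\le\alpha_e\le b_e$. Let $j\in\{a_e,\ldots,b_e\}$ be a
weighted median of $\alpha_e$ among them. Then those with $\alpha_e\le j$ weigh
at least $W/8$, and so do those with $\alpha_e\ge j$. We compare $e$ with $p_j$
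and $p_{j+1}$ and update the state. There are three outcomes.
\begin{itemize}
\item If $e$ is below $p_j$, the scenarios with $\alpha_e\ge j$ are no longer
alive.
\item If $e$ is above $p_{j+1}$, then $a_e$ becomes $j+1$. The chosen scenarios
with $\alpha_e\le j$ die or have their weight halved.
\item Otherwise $e$ lies in gap $j$, and we insert it as a new pivot.
\end{itemize}
In the first two cases $W$ is multiplied by at most $15/16$. The third case
occurs at most $n$ times. Every round shrinks a range or adds a pivot, so the
algorithm terminates, and it is correct on all inputs.

\smallskip\noindent{\em The cost.}
Let the input have ranking $\pi$ with $w(\pi)>0$. For each certificate $I$ that
admits $\pi$, fix $x\in I$ with ranking $\pi$ and with no integer coordinate.
The scenario that always assigns to a pivot $p$ the cell of $x_p$ stays alive.
Its weight is halved at most $2n$ times. Each insertion splits a difference
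$t-s$ as $(r-s)+(t-r)$, starting from $2n-1$. By Lemma \ref{lem:split}, the
product of its fractions (\ref{eq:share}) is at least $4^{-n}2^{-8n}$.

Summing over $I$, we see that $W\ge2^{-12n}w(\pi)$ throughout. Since
$\log(16/15)>1/11$, the number of rounds is at most
$n+11\,(12n+\log(1/w(\pi)))$. Each round uses at most two comparisons.
\end{proof}

It is not enough that the classes be convex cones. They must meet face to face.

\begin{proposition}\label{prop:preconvex}
For infinitely many $n$ there is a pre-convex rank test with $2^{O(n^{0.9})}$
classes whose worst-case cost is at least $(\frac12-o(1))\,n\log n$.
Theorem \ref{thm:cert} is false for pre-convex rank tests, whatever the
constants.
\end{proposition}

\begin{proof}
We use a Boolean function of Savick\'y (see \cite{KRS}). Let
$\varphi(y_1,y_2,y_3,y_4)$ equal $y_2$ if $y_2=y_3=y_4$, and $y_1$ otherwise.
It has the value $b$ on the subcubes
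\[
 (*,b,b,b),\quad (b,b,\bar b,*),\quad (b,*,b,\bar b),\quad (b,\bar b,*,b),
\]
where $\bar b=1-b$. These eight subcubes partition $\{0,1\}^4$. Let $\varphi_h$
be the $h$-fold composition of $\varphi$, a function of $m=4^h$ bits. Composing
the partitions, we divide $\{0,1\}^m$ into subcubes of codimension $3^h$ on
each of which $\varphi_h$ is constant.

An adversary can keep $\varphi$ undetermined until its last bit is read. It
answers $0$ for $y_1$ and $1$ for the other bits, except that its third answer
is $0$ if the first three questions avoid $y_1$. The fourth answer then sets
$\varphi$ to either value. By induction the same can be done for $\varphi_h$.

Divide $n=m^2$ indices into $m$ blocks of size $m$. The bit of a block is the
parity of the permutation induced on it. The signature of a ranking consists of
the subcube that contains these bits, together with the orders of the $3^h$
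blocks whose bits the subcube fixes. Each class is defined by a disjoint union
of chains, so the test is pre-convex. It has
$\log N\le3^h(1+\log m!)=O(n^{0.9})$.

Consider only the rankings in which each block lies entirely below the next.
Answer each comparison within a block so as to keep at least half of its
possible orders. A block with at least two possible orders has orders of both
parities. Its bit is therefore fixed only by a comparison that decides between
the last two orders, and we let the Boolean adversary make that choice. The
signature determines $\varphi_h$, so every block must be sorted. This takes at
least $m\log m!$ comparisons.

Finally, the rankings of this kind in any one class are the linear extensions
of an interval order. So $N$ certificates admit all of them, and a bound as in
Theorem \ref{thm:cert} would give them cost $O(n)$.
\end{proof}

\section{Independent observations}

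To apply Theorem \ref{thm:cert} we need a measure on certificates under which
typical rankings have large weight. Replacing a poset by an interval order is a
familiar step in sorting by graph entropy \cite{KK,CFJJM}, where the underlying
measure is uniform. For a general product measure $\nu=\prod_i\nu_i$ we use a
random box.

Let $P$ be a poset and $x\in C_P$. The {\em upper gap} of $i$ is the
$\nu_i$-measure of the interval from $x_i$ to $\min\{x_j:i<_Pj\}$. The
{\em lower gap} of $i$ is the $\nu_i$-measure of the interval from
$\max\{x_j:j<_Pi\}$ to $x_i$. Here $\min\emptyset=+\infty$ and
$\max\emptyset=-\infty$.

\begin{lemma}\label{lem:gaps}
Let $P$ have $n$ elements, and let the $\nu_i$ be probability measures without
atoms. If $\gamma(x)$ is the product of the upper gaps, or the product of the
lower gaps, then $\int_{C_P}\gamma^{-1/2}\,d\nu\le2^n$.
\end{lemma}

\begin{proof}
By symmetry we consider upper gaps. If $i$ is minimal in $P$, then $x_i$ occurs
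in no upper gap but its own. With the other coordinates fixed, $x_i$ ranges
over a half-line of some measure $\mu\le1$. Integrating over $x_i$ gives
$\int_0^\mu s^{-1/2}\,ds\le2$. Now delete $i$ and use induction.
\end{proof}

Let $A$ and $B$ be independent random vectors with law $\nu$. We take $w$ to be
the law of $\prod_i(A_i,B_i)$, restricted to the event that this set is a
nonempty box and a certificate. We write $w(x)$ for $w(\pi)$ when $x$ has
ranking $\pi$.

\begin{lemma}\label{lem:moment}
Every class $C_P$ of $\tau$ satisfies
$\int_{C_P}w(x)^{-1/6}\,d\nu(x)\le2^{4n/3}$.
\end{lemma}

\begin{proof}
Let $\gamma(x)$ be the product of the upper gaps of $x\in C_P$. Replace each
element $i$ of $P$ by a chain of two elements, both with the measure $\nu_i$.
The cone of the resulting poset $P'$ consists of the pairs $(x,y)$ with
$x_i<y_i$ for all $i$ and $y_i<x_j$ for all $i<_Pj$. For fixed $x\in C_P$, the
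set of such $y$ has measure $\gamma(x)$.

Fix $(x,y)\in C_{P'}$, and consider the event that
\[
 \max_{i<_Pj}y_i\;<\;A_j\;<\;x_j\;<\;B_j\;<\;y_j\qquad\text{for all } j .
\]
Its probability is the product $G(x,y)$ of the $2n$ lower gaps of $(x,y)$ in
$P'$. On this event the random box contains $x$, and it lies in $C_P$ because
$B_i<y_i<A_j$ for $i<_Pj$. Hence $w(x)\ge G(x,y)$, and Lemma \ref{lem:gaps} for
$P'$ gives
\[
 \int_{C_P}\gamma\,w^{-1/2}\,d\nu
 \;\le\;\int_{C_{P'}}G^{-1/2}\,d(\nu\times\nu)\;\le\;4^n .
\]
Almost everywhere on $C_P$ we have $\gamma>0$ and
$w^{-1/6}=(\gamma\,w^{-1/2})^{1/3}(\gamma^{-1/2})^{2/3}$. H\"older's inequality
and Lemma \ref{lem:gaps} for $P$ bound the integral of this function by
$4^{n/3}\,2^{2n/3}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Only the upper bounds remain. Deleting the coordinates that $\tau$ ignores does
not increase $D(p\|q)$, so we may assume that $n\le2d$. Let $\nu$ be the
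product measure that defines $q$, and take the tree of Theorem \ref{thm:cert}
for the measure $w$ above. It satisfies
$2^{c/132}\le2^{266n/132}\,w^{-1/6}$. Since $266/132+4/3<7/2$,
Lemma \ref{lem:moment} shows that
\begin{equation}\label{eq:kraft}
 \sum_{\pi\in C}q(\pi)\,2^{c(\pi)/132}\;\le\;2^{7d}
 \qquad\text{for every class } C .
\end{equation}
Summing over the $N$ classes and applying Markov's inequality gives
(\ref{eq:tail}).

For $\pi\in C$ put $\rho(\pi)=p(C)\,q(\pi)\,2^{c(\pi)/132-7d}$. By
(\ref{eq:kraft}) these numbers sum to at most one. If $D(p\|q)$ is finite, then
Jensen's inequality gives
\[
 0\;\ge\;\E_p\Bigl[\log\frac{\rho}{p}\Bigr]
 \;=\;\frac{\E_p[c]}{132}-7d-H_p(\tau)-D(p\|q),
\]
which is (\ref{eq:main}).
\end{proof}

\section{On the null hypothesis}

We now let the ranking be uniform on $S_n$, and we write $H(\tau)$ for the
entropy of the signature. The class of a poset $P$ with $e(P)$ linear
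extensions has probability $e(P)/n!$. This is the quantity from which
$p$-values are computed in \cite{MPSSW}, and $H(\tau)$ is the mean of
$\log(n!/e(P))$.

\begin{theorem}\label{thm:null}
There is a deterministic polynomial-time algorithm which, given an oracle for
the elementary statements of a semigraphoid, returns a permutation with the
same signature as the data. On a uniformly random ranking it makes at most
$H(\tau)+O(d)$ comparisons on average.
\end{theorem}

The additive term cannot be improved in general, since the index of the largest
observation has entropy $\log n$ and requires $d=n-1$ comparisons.

The algorithm is quicksort with sampled pivots, as used for multiple selection
in \cite{KMMS}, with a pruning rule supplied by the semigraphoid.

\begin{algorithm}\label{alg:sort}(Pruned Quicksort)

\noindent Keep an ordered partition of $[n]$, which initially has one block.
While some block $S$ has more than one element, let $A$ be the union of the
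blocks above it and do the following.
\begin{enumerate}
\item Find all $i\in S$ with $i\indep S\setminus i\,|\,A$. Make them singleton
blocks, placed directly above the rest of $S$.
\item Suppose that $m\ge1$ elements remain, and let $s$ be the largest odd
integer with $s\le\sqrt m$. Take the $s$ remaining elements with the smallest
indices, and find their median by linear-time selection \cite{BFPRT}.
\item Compare the other remaining elements with this pivot. Split them into
those above it and those below it, with the pivot as a singleton block in
between.
\end{enumerate}
Return the final order of the singletons.
\end{algorithm}

By (\ref{eq:chain}), each statement in Step 1 is decided by $|S|-1$ calls to
the oracle. So the running time is polynomial. Let $\sigma$ be the ranking that
follows the current partition and agrees with the data inside each block.
Step 1 changes $\sigma$ only by exchanges that preserve the signature, and
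Step 3 does not change it. Thus $\sigma$ always lies in the class of the data,
and the algorithm is correct.

For the analysis let $X$ be uniform on $[0,1]^n$, and let $P$ be the poset of
its class. Let $\delta_i$ be the smaller of the upper and lower gaps of $i$,
with respect to Lebesgue measure on $[0,1]$. Logarithmic sums of such gaps also
occur in lower bounds for quantum sorting \cite{Yao,CJR}. We need an upper
bound with constant one.

\begin{lemma}\label{lem:sharp}
We have $\ \E\sum_i\log(1/\delta_i)\le H(\tau)+4n$.
\end{lemma}

\begin{proof}
Condition on $P$. Then $X$ is uniform on the order polytope of $P$, which has
volume $V=e(P)/n!$. Let $Y_i$ be the lower gap of $i$. Stanley \cite{Stanley}
showed that $X\mapsto Y$ is a volume-preserving bijection onto the chain
polytope, which consists of the nonnegative vectors whose sum over each chain
of $P$ is at most one. So $Y$ has differential entropy $h(Y)=\log V$.

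The chain polytope is convex and is closed under decreasing a coordinate
towards zero. Hence the density of $Y_i$ is log-concave and nonincreasing on
$(0,\infty)$. Let $M_i$ be its supremum. The bound on the density gives
$\E\log(1/Y_i)\le\log(\mathrm e M_i)$. A log-concave density has a
nondecreasing hazard rate, so $\Pr(Y_i>y)\le\exp(-M_iy)$ and $\E Y_i\le1/M_i$.
The exponential law has the largest entropy among laws on $(0,\infty)$ with a
given mean, so $h(Y_i)\le\log(\mathrm e/M_i)$. Therefore
\[
 \sum_i\E\log\frac1{Y_i}\;\le\;2n\log\mathrm e-\sum_ih(Y_i)
 \;\le\;2n\log\mathrm e+\log\frac1V .
\]
Given the other coordinates, $X_i$ is uniform on an interval, and $\delta_i$
has the same law as $Y_i/2$. Replacing each $Y_i$ by $\delta_i$ thus adds $n$
to the sum. Now average over $P$, and note that $1+2\log\mathrm e<4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:null}]
The coordinates that $\tau$ ignores are exactly those removed by the first
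execution of Step 1. So it is enough to prove the bound $H(\tau)+O(n)$.

Each unfinished block has an interval, bounded by the values of earlier pivots
or by $0$ and $1$. Condition on the indices and values of the earlier pivots
and on the splits that they produced. The values in the block are then
independent and uniform on its interval.

Consider an execution of Steps 2 and 3 on $m$ elements. It makes
$m+O(\sqrt m)$ comparisons. We give each of the $m-s$ elements outside the
sample the credit $\min\{2,\log(\ell/\ell')\}$, where $\ell$ and $\ell'$ are
the lengths of its interval before and after the split.

Let $U$ be the relative position of the pivot in the interval. It has mean
$\frac12$ and variance $1/(4s+8)$. If $|U-\frac12|\le\frac14$, then the
expected credit of an element given $U$ is the binary entropy of $U$, which is
at least $1-4(U-\frac12)^2$. In all cases it is at least $1-16(U-\frac12)^2$.
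So the expected total credit of the split is at least $m-O(\sqrt m)$. Adding
over the at most $n$ splits, we get
\begin{equation}\label{eq:credit}
 \E[\text{comparisons}]\;\le\;\E[\text{total credit}]
 +O\Bigl(\E\sum_{\text{splits}}\sqrt m\Bigr).
\end{equation}

Suppose that $i\in S$ is not removed in Step 1. Then $i$ is comparable in $P$
to another element of $S$. Otherwise $i$ could be moved through all of $S$ in
the linear extension $\sigma$ without leaving the class, and this would give
$i\indep S\setminus i\,|\,A$. Hence the interval of $S$ has length at least
$\delta_i$. It follows that the credits of $i$ before its last split sum to at
most $\log(1/\delta_i)$. The last split adds at most $2$. By
Lemma \ref{lem:sharp}, the expected total credit is at most $H(\tau)+6n$.

It remains to bound the last term of (\ref{eq:credit}). The sum of
$\sqrt{|S|}$ over all blocks never decreases and is at most $n$. If $m$ exceeds
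a suitable constant, then Chebyshev's inequality shows that both sides of the
split have at least $m/10$ elements with probability at least $\frac12$. In
that event the sum grows by at least $(\sqrt{6/5}-1)\sqrt m$. So these splits
contribute $O(n)$ to $\E\sum\sqrt m$. Each of the other splits contributes
$O(1)$.
\end{proof}

\section*{Conclusions}

On independent observations, the cost of a convex rank test is determined up to
a constant factor by its dimension and the entropy of its signature. The
semigraphoid axioms are what make the algorithms work, and for pre-convex tests
the worst-case cost can far exceed both $n$ and the information in the
signature.

We have not proved that $O(d+\log N)$ comparisons suffice in the worst case for
every convex rank test. By (\ref{eq:tail}) they suffice outside a set of
exponentially small probability. Theorem \ref{thm:cert} alone cannot remove
that set. The test that compares $n/2$ disjoint pairs is easy to evaluate, yet
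at least $(n/2)!$ certificates are needed to admit all the rankings in which
every pair is adjacent.

\end{document}
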